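\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\hsf{\mathsf{h}}
\def\one{\mathbf{1}}
\def\sgn{\mathrm{sgn}}
\def\std{\mathrm{std}}
\def\reg{\mathrm{reg}}
\def\Prism{\mathrm{Pr}}
\def\Box{\operatorname{Box}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\w{\mathbf{w}}
\def\v{\mathbf{v}}
\def\u{\mathbf{u}}
\def\e{\mathbf{e}}
\def\0{\mathbf{0}}

\title{Lattice Points and Equivariant $h^*$-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a finite group acts on a lattice polytope, the $h^*$-polynomial refines to a power series whose coefficients are virtual characters. Stapledon's {\em effectiveness conjecture} from 2011 says that if this series is a polynomial then its coefficients are genuine characters. He also conjectured that if the coefficients are genuine characters then their sum is a permutation character. We disprove both statements. There is a parallel with Armstrong's work on rational $q$-Catalan numbers, in which a height enumerator of lattice points is divided by $[a]_q$. The quotient is a polynomial when the heights are equidistributed mod $a$, but it is non-negative only when the points split into runs of $a$ consecutive heights. We construct polytopes for which polynomiality and effectiveness are exactly these two conditions. The effectiveness conjecture fails in every dimension $d\geq 4$, for every non-trivial finite group, and for a $0/1$-polytope all of whose triangulations are unimodular. Only dimension three remains undecided.
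\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a lattice polytope of dimension $d$, and let $G$ be a finite group acting on $P$ by affine automorphisms of the lattice. Write $\chi_m(g)$ for the number of lattice points of $mP$ fixed by $g\in G$, and write $\rho(g)$ for the linear part of $g$. The {\em equivariant $h^*$-series} $H_P=\sum_i H_iq^i$ of Stapledon \cite{stapledon} is defined by
\begin{equation*}
\sum_{m\geq 0}\chi_m(g)\,q^m=\frac{H_P(g)}{(1-q)\det(1-q\rho(g))}.
\end{equation*}
Each coefficient $H_i$ is a virtual character of $G$. At the identity we recover the usual $h^*$-polynomial $h^*_P$, which has degree at most $d$ and non-negative coefficients \cite{stanley}. We say that $H_P$ is {\em effective} when every $H_i$ is the character of a representation, possibly zero.

The series need not be a polynomial. For example, let $g$ reflect the unit square in the line $x=1/2$. Then $\chi_m(g)=m+1$ for even $m$ and $\chi_m(g)=0$ for odd $m$, so that
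\begin{equation*}
H_P(1)=1+q \qquad\text{and}\qquad H_P(g)=\frac{1+q^2}{1+q}.
\end{equation*}
An effective series is always a polynomial, because $H_i(1)=0$ for $i>d$ and the only character of degree zero is zero. Stapledon proposed that this is the only obstruction.

\begin{conjecture}[{\cite[Conjecture 12.1]{stapledon}}]\label{conj:effective}
If $H_P$ is a polynomial then $H_P$ is effective.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 12.2]{stapledon}}]\label{conj:permutation}
If $H_P$ is effective then $\sum_i H_i$ is a permutation character.
\end{conjecture}

We will show that both conjectures are false. For example, let $P_4\subseteq\RR^4$ be the convex hull of the seven columns of the matrix
\begin{equation*}
\begin{pmatrix}
0&1&0&-1&1&0&-1\\
0&0&1&-1&0&1&-1\\
0&0&0&6&0&0&6\\
0&0&0&0&1&1&1
\end{pmatrix}.
\end{equation*}
The symmetric group $S_3$ acts linearly on $\ZZ^4$ by permuting the second, third and fourth columns and fixing the last coordinate axis. If $\one$, $\sgn$ and $\std$ are the trivial, sign and two-dimensional characters, then we will see that
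\begin{equation}\label{eq:main}
H_{P_4}=(1+3q+5q^2+2q^3)\,\one+(q+2q^2+q^3)\,\std-q^2\,\sgn.
\end{equation}

Our approach has a parallel in Armstrong's paper \cite{armstrong}. He studies the rotation action of $\ZZ/a\ZZ$ on dilations of the fundamental alcove of type $A_{a-1}$, reduces to a finite box of coset representatives, and divides the height enumerator of the box by $[a]_q=1+q+\cdots+q^{a-1}$. He separates two properties of such a finite set of points:
\begin{itemize}
\item The quotient is a polynomial when the heights are equidistributed mod $a$.
\item The quotient has non-negative coefficients when the set has a {\em standard partition}, that is, a partition into sets of $a$ points with consecutive heights.
\end{itemize}
For his sets he conjectures that the second property accompanies the first. For general sets it does not, and Conjecture \ref{conj:effective} turns out to be sensitive to the difference. The rotation of a {\em prism} over the alcove puts $[a]_q$ in the denominator of $H_P$, and joining the prism with a simplex puts the enumerator of a box in the numerator.

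In Section \ref{sec:standard} we use this to disprove Conjecture \ref{conj:effective} for every non-trivial finite group. In Section \ref{sec:four} we fit the prism and the box into four dimensions, which gives the polytope $P_4$. In Section \ref{sec:edge} we find a counterexample among edge polytopes of bipartite graphs, and in Section \ref{sec:permutation} we disprove Conjecture \ref{conj:permutation}. Each of our counterexamples has a $G$-fixed vertex, so the actions can be taken to be linear. Conjecture \ref{conj:effective} is known to hold for $d\leq 2$. We do not decide it for $d=3$.

\section{Cone and lattice notation}\label{sec:notation}

It is convenient to place the polytope at height one in a larger lattice. A {\em $G$-polytope} of dimension $d$ consists of
\begin{itemize}
\item a lattice $\Lambda$ of rank $d+1$ with a linear action of $G$,
\item a surjective $G$-invariant linear function $\hsf:\Lambda\to\ZZ$, called the {\em height},
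\item a $G$-invariant $d$-dimensional polytope $P\subseteq\Lambda\otimes\RR$ whose vertices are points of $\Lambda$ with height $1$.
\end{itemize}
Let $K_P$ be the cone spanned by $P$. Its slice at height $m$ is $mP$. For a set $S\subseteq\Lambda$ with finitely many points of each height we write
\begin{equation*}
(S)^g_q:=\sum_{\x\in S,\ g\x=\x}q^{\hsf(\x)},
\end{equation*}
and we drop the superscript when $g=1$. The eigenvalues of $g$ on $\Lambda$ are those of $\rho(g)$ together with one extra $1$. Hence
\begin{equation*}
H_P(g)=\det(1-qg)\,(\Lambda\cap K_P)^g_q,
\end{equation*}
where the determinant is taken on $\Lambda$. When $G$ acts trivially we have $H_P=h^*_P\cdot\one$.

We write $|\y|$ for the sum of the coordinates of a vector $\y$, and $\e_1,\e_2,\ldots$ for the standard basis. If $g$ permutes the coordinates of $\ZZ^a$ with cycle lengths $\ell_1,\ldots,\ell_r$, then the fixed vectors are those that are constant on each cycle, so that
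\begin{equation}\label{eq:F}
F_g:=\sum_{\y\in\NN^a,\ g\y=\y}q^{|\y|}=\prod_{i=1}^r\frac{1}{1-q^{\ell_i}}=\frac{1}{\det(1-qg\,|\,\ZZ^a)}.
\end{equation}

The {\em join} $P*Q$ of two $G$-polytopes is the convex hull of $P\times\{\0\}$ and $\{\0\}\times Q$ in the direct sum of their lattices, with the heights added. It has dimension $\dim P+\dim Q+1$ and it has $P$ as a face. The {\em box} of a simplex $Q$ with vertices $\v_0,\ldots,\v_d$ is the finite set
\begin{equation*}
\Box(Q):=\Lambda\cap\{c_0\v_0+\cdots+c_d\v_d: 0\leq c_i<1\}.
\end{equation*}
Both parts of the next lemma are standard. See \cite{henk} for joins without a group action, and \cite{stapledon,stapledon2} for the equivariant setting.

\begin{lemma}\label{lem:basic}
For any $G$-polytopes $P$ and $Q$ we have $H_{P*Q}=H_PH_Q$. If $Q$ is a simplex then $H_Q(g)=(\Box(Q))^g_q$.
\end{lemma}

\begin{proof}
We have $K_{P*Q}=K_P\times K_Q$, so the fixed point enumerator and the determinant are both multiplicative. If $Q$ is a simplex then each lattice point of $K_Q$ is uniquely of the form $\x+\sum y_i\v_i$ with $\x\in\Box(Q)$ and $\y\in\NN^{d+1}$. Since $g$ permutes the vertices, this point is fixed if and only if $\x$ and $\y$ are both fixed. Now apply \eqref{eq:F}.
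\end{proof}

For example, let $Q_{n,k}$ be the convex hull of $\e_1,\ldots,\e_{nk}$ in the lattice $\ZZ^{nk}+\ZZ(\frac1n,\ldots,\frac1n)$, with height $|\x|$ and with trivial group action. Its box consists of the points $(\frac jn,\ldots,\frac jn)$ for $0\leq j<n$. Hence
\begin{equation}\label{eq:Qnk}
h^*_{Q_{n,k}}=1+q^k+\cdots+q^{(n-1)k}=[n]_{q^k}.
\end{equation}

\section{The effectiveness conjecture}\label{sec:history}

Here is a short account of earlier work. The original form of Conjecture \ref{conj:effective} included a third condition, the existence of a $G$-invariant non-degenerate hypersurface with Newton polytope $P$. This condition implies effectiveness \cite{stapledon}, but an example of Santos and Stapledon, reported in \cite{eks}, shows that it is strictly stronger. Since then the name ``effectiveness conjecture'' has referred to the statement given above.

That statement was verified for permutahedra by Ardila, Supina and Vindas-Mel\'endez \cite{asv}, and for further families, including hypersimplices, by Elia, Kim and Supina \cite{eks}. D'Al\`i and Delucchi \cite{dali} and Stapledon \cite{stapledon2} obtained effectiveness from invariant triangulations. Conjecture \ref{conj:permutation} was verified for permutahedra in \cite{asv} and for hypersimplices by Clarke and K\"olbl \cite{ck}. The latter paper also disproves a different conjecture of Stapledon, about occurrences of the trivial character.

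The closest negative result is due to Clarke, Higashitani and K\"olbl \cite{chk}. They showed that Conjecture \ref{conj:effective} fails if $P$ is allowed to have rational vertices. We know of no earlier counterexample to either conjecture among lattice polytopes.

We need two general facts. Let $P^g$ be the set of points of $P$ fixed by $g$, and let $n=\#G$. The map $\frac1n\sum_{i=0}^{n-1}g^i$ projects $P$ onto $P^g$, so $nP^g$ is a lattice polytope. Since $P^g$ meets the interior of $P$, the fixed space of $g$ in $\Lambda\otimes\RR$ has dimension $r+1$, where $r=\dim P^g$.

\begin{lemma}\label{lem:poles}
The series $[n]_q^{\,d+1}H_P$ is a polynomial.
\end{lemma}

\begin{proof}
By Ehrhart's theorem for rational polytopes \cite[Chapter 3]{beck}, the series $(1-q^n)^{r+1}(\Lambda\cap K_P)^g_q$ is a polynomial. The polynomial $\det(1-qg)$ is divisible by $(1-q)^{r+1}$. Hence $[n]_q^{\,r+1}H_P(g)$ is a polynomial, and $r\leq d$.
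\end{proof}

The second fact goes back to \cite{stapledon}. We include the proof because it shows where a counterexample can occur.

\begin{proposition}\label{prop:low}
If $H_P$ is a polynomial then it has degree at most $d$, and $H_0,H_1,H_d$ are characters. In particular, Conjecture \ref{conj:effective} holds for $d\leq 2$.
\end{proposition}

\begin{proof}
Let $\chi_\Lambda$ be the character of $\Lambda\otimes\CC$. We have $H_0=\one$ and $H_1=\chi_1-\chi_\Lambda$. The second is a character because the permutation representation on the lattice points of $P$ maps onto $\Lambda\otimes\CC$.

Let $\chi^\circ_m$ be the permutation character on the interior lattice points of $mP$. Ehrhart--Macdonald reciprocity \cite[Chapter 4]{beck}, applied to $P^g$, says that replacing $q$ by $1/q$ sends the rational function $\sum_{m\geq0}\chi_m(g)q^m$ to $(-1)^{r+1}\sum_{m\geq1}\chi^\circ_m(g)q^m$. Since $g$ is real of finite order, we have $\det g=(-1)^{d-r}$, and $g$ and $g^{-1}$ have the same eigenvalues. It follows that
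\begin{equation}\label{eq:reciprocity}
\sum_i H_i(g)\,q^{d+1-i}=\det(1-qg)\sum_{m\geq1}\chi^\circ_m(g)\,q^m.
\end{equation}
Thus $H_i=0$ for $i>d$, and $H_d=\chi_1^\circ$.
\end{proof}

\section{The prism over the alcove}\label{sec:prism}

Let $\Delta$ be the convex hull of $\e_1,\ldots,\e_a$ in $\RR^a$. This is the fundamental alcove of type $A_{a-1}$, written with a slack coordinate as in \cite[Section 4]{armstrong}. We consider the $a$-dimensional prism $\Prism_a:=\Delta\times[0,1]$. Its lattice is $\ZZ^a\oplus\ZZ$, its height is $\hsf(\y,s)=|\y|$, and its cone is
\begin{equation*}
\{(\y,s): y_i\geq 0\text{ for all $i$ and }0\leq s\leq|\y|\}.
\end{equation*}
Any group of permutations of the coordinates of $\y$ acts on the prism. When $a=2$ we get the reflected square from the introduction.

\begin{proposition}\label{prop:prism}
If $g\in S_a$ has cycle lengths $\ell_1,\ldots,\ell_r$ then
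\begin{equation*}
H_{\Prism_a}(g)=1-q+\sum_{i=1}^r\frac{\ell_i\,q^{\ell_i}}{[\ell_i]_q}.
\end{equation*}
\end{proposition}

\begin{proof}
Above each $\y\in\NN^a$ there are $|\y|+1$ lattice points of the cone, and these are fixed exactly when $\y$ is fixed. Hence the fixed point enumerator is $F_g+qF_g'$. The determinant is $(1-q)/F_g$. Therefore
\begin{equation}\label{eq:prism}
H_{\Prism_a}(g)=(1-q)\,\frac{F_g+qF'_g}{F_g},
\end{equation}
and \eqref{eq:F} gives $qF_g'/F_g=\sum_i\ell_iq^{\ell_i}/(1-q^{\ell_i})$.
\end{proof}

We will use two special cases. First let $a$ be prime and let $\ZZ/a\ZZ$ rotate the alcove. Proposition \ref{prop:prism} gives the value $1+(a-1)q$ at the identity and the value $(1+(a-1)q^a)/[a]_q$ at every other element. If $\reg$ denotes the regular character, this says that
\begin{equation}\label{eq:cyclic}
H_{\Prism_a}=\frac{\bigl([a]_q+(a-1)q^a\bigr)\,\one+q\,[a-1]_q\,(\reg-\one)}{[a]_q}.
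\end{equation}
Next let $S_3$ act on $\Prism_3$. The values at the identity, a transposition and a $3$-cycle are
\begin{equation}\label{eq:values}
1+2q,\qquad 1+\frac{2q^2}{[2]_q},\qquad 1-q+\frac{3q^3}{[3]_q}.
\end{equation}
Combining these with the weights $\frac16,-\frac36,\frac26$ gives the multiplicity of the sign character:
\begin{equation}\label{eq:sign}
\langle H_{\Prism_3},\sgn\rangle=\frac{q^3}{[3]_q}-\frac{q^2}{[2]_q}=-\frac{q^2}{[2]_q[3]_q}.
\end{equation}

\section{Standard partitions}\label{sec:standard}

The following notion, and the lemma after it, come from \cite[Section 9]{armstrong}.

\begin{definition}
Fix $a\geq2$. A {\em standard set} consists of $a$ points with heights $k,k+1,\ldots,k+a-1$ for some $k$. A {\em standard partition} of a finite set of points is a partition into standard sets.
\end{definition}

\begin{lemma}\label{lem:standard}
Let $S$ be a finite set of points with non-negative heights. The series $(S)_q/[a]_q$ is a polynomial if and only if the heights are equidistributed mod $a$. It lies in $\NN[q]$ if and only if $S$ has a standard partition.
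\end{lemma}

\begin{proof}
The remainder of $(S)_q$ modulo $q^a-1$ has degree less than $a$, and its coefficients count the heights in each residue class. This remainder is divisible by $[a]_q$ exactly when its $a$ coefficients are equal. Next, the equation $(S)_q=[a]_q\sum_iq^{k_i}$ says that the multiset of heights is the union of the runs $\{k_i,\ldots,k_i+a-1\}$. This is the same as a standard partition with lowest heights $k_i$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $a$ be prime. Let $\ZZ/a\ZZ$ act on $P=\Prism_a*Q$ by rotating the prism and acting trivially on a lattice simplex $Q$.
\begin{itemize}
\item The series $H_P$ is a polynomial if and only if the heights in $\Box(Q)$ are equidistributed mod $a$.
\item If $\Box(Q)$ has a standard partition then $H_P$ is effective. When $a=2$ the converse also holds.
\end{itemize}
\end{theorem}

\begin{proof}
Put $B=(\Box(Q))_q/[a]_q$. By Lemma \ref{lem:basic} and \eqref{eq:cyclic} we have
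\begin{equation*}
H_P=B\cdot\Bigl(\bigl([a]_q+(a-1)q^a\bigr)\,\one+q\,[a-1]_q\,(\reg-\one)\Bigr).
\end{equation*}
At $g\neq1$ this equals $B\cdot(1+(a-1)q^a)$. The second factor takes the value $a\neq0$ at each root of $[a]_q$, so $H_P$ is a polynomial if and only if $B$ is. If $B\in\NN[q]$ then $H_P$ is effective, since $\reg-\one$ is a character. When $a=2$ the non-trivial character has multiplicity $qB$, so effectiveness forces $B\in\NN[q]$. Now apply Lemma \ref{lem:standard}.
\end{proof}

For example, take $a=2$ and $Q=Q_{2,3}$. The box has two points, with heights $0$ and $3$. These are equidistributed mod $2$ but they are not consecutive. We get $B=1-q+q^2$ and
\begin{equation*}
H_P=(1+q^2+q^4)\,\one+(q-q^2+q^3)\,\sgn.
\end{equation*}
This is a counterexample of dimension $8$ with a group of order two. The same mechanism applies to any polytope whose series is not effective.

\begin{theorem}\label{thm:face}
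Every $G$-polytope $P$ for which $H_P$ is not effective is a face of a $G$-polytope $P'$ for which $H_{P'}$ is a polynomial and is not effective. Consequently, every non-trivial finite group acts faithfully on a counterexample to Conjecture \ref{conj:effective}.
\end{theorem}

\begin{proof}
Suppose that the coefficient $H_i$ of $H_P$ is not a character. Let $n=\#G$ and $d=\dim P$, and choose $k>i$ with $\gcd(n,k)=1$. Let $P'$ be the join of $P$ with $d+1$ copies of $Q_{n,k}$. By Lemma \ref{lem:basic} and \eqref{eq:Qnk} we have
\begin{equation*}
H_{P'}=H_P\cdot[n]_{q^k}^{\,d+1}.
\end{equation*}
The heights $0,k,\ldots,(n-1)k$ are equidistributed mod $n$, so $[n]_q$ divides $[n]_{q^k}$. Hence $H_{P'}$ is a polynomial by Lemma \ref{lem:poles}. On the other hand, $H_{P'}$ agrees with $H_P$ in degrees below $k$, so its coefficient of $q^i$ is not a character.

For the last statement let $G$ act on $\Prism_n$ through its regular permutation representation, which is faithful. An element $g$ of order $\ell>1$ has $n/\ell$ cycles of length $\ell$, so
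\begin{equation*}
H_{\Prism_n}(g)=1-q+\frac{nq^\ell}{[\ell]_q}.
\end{equation*}
This is not a polynomial. Hence $H_{\Prism_n}$ is not effective, and the first statement applies.
\end{proof}

\section{A counterexample in dimension four}\label{sec:four}

Equation \eqref{eq:sign} shows that the triangular prism already has a negative multiplicity in degree two. To clear its denominators we need a box with enumerator $[2]_q[3]_q$, and a join would cost several dimensions. We can obtain this box more cheaply by taking a pyramid over the prism and refining the lattice.

Let $\v=(\frac16,\frac16,\frac16)$. Consider the lattice $(\ZZ^3+\ZZ\v)\oplus\ZZ$ and the polytope
\begin{equation*}
P_4:=\{(\w,s)\in\RR^3\times\RR: w_i\geq0\text{ for all $i$ and }0\leq s\leq|\w|\leq1\}.
\end{equation*}
Its vertices are the origin and the six points $(\e_i,s)$ with $s\in\{0,1\}$. The group $S_3$ acts by permuting the coordinates of $\w$. The vectors $\e_1,\e_2,\v$ are a basis of $\ZZ^3+\ZZ\v$, and $\e_3=-\e_1-\e_2+6\v$. In this basis we recover the matrix from the introduction. We append a final coordinate $m$ for the height.

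\begin{theorem}\label{thm:four}
The series $H_{P_4}$ is the polynomial \eqref{eq:main}, which is not effective. Conjecture \ref{conj:effective} is false in every dimension $d\geq4$.
\end{theorem}

\begin{proof}
We sort the lattice points $(\w,s,m)$ of the cone by the coset of $\w$ modulo $\ZZ^3$. There is a unique expression $\w=j\v+\y$ with $0\leq j\leq5$ and $\y\in\NN^3$. Since $|\w|=|\y|+j/2$, the conditions on the integers $s$ and $m$ are
\begin{equation*}
0\leq s\leq|\y|+\lfloor j/2\rfloor\qquad\text{and}\qquad m\geq|\y|+\lceil j/2\rceil.
\end{equation*}
The point is fixed by $g$ exactly when $\y$ is fixed. Hence the fixed point enumerator is
\begin{equation*}
\sum_{j=0}^5\frac{q^{\lceil j/2\rceil}}{1-q}\,\Bigl(F_g+qF_g'+\lfloor j/2\rfloor F_g\Bigr).
\end{equation*}
The determinant is $(1-q)^2/F_g$. Multiplying and using \eqref{eq:prism} gives
\begin{equation*}
H_{P_4}(g)=H_{\Prism_3}(g)\sum_{j=0}^5q^{\lceil j/2\rceil}+(1-q)\sum_{j=0}^5\lfloor j/2\rfloor\,q^{\lceil j/2\rceil}.
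\end{equation*}
The first sum is $1+2q+2q^2+q^3=[2]_q[3]_q$ and the second is $q+3q^2+2q^3$. Therefore
\begin{equation*}
H_{P_4}(g)=[2]_q[3]_q\,H_{\Prism_3}(g)+(q+2q^2-q^3-2q^4).
\end{equation*}
Substituting the values \eqref{eq:values} gives the last column of Table \ref{tab:four}. The characters $\one$, $\std$, $\sgn$ take the values $(1,1,1)$, $(2,0,-1)$, $(1,-1,1)$ on the three rows, so this column agrees with \eqref{eq:main}.

Finally, joining with a fixed lattice point raises the dimension by one and does not change the series.
\end{proof}

\begin{table}[h]
\begin{equation*}
\begin{array}{c|c|c|l|l}
g&\chi_1(g)&\chi_2(g)&\det(1-qg)&H_{P_4}(g)\\
\hline
1&10&48&1-5q+10q^2-\cdots&1+5q+8q^2+4q^3\\
(12)&6&22&1-3q+2q^2+\cdots&1+3q+6q^2+2q^3\\
(123)&4&9&1-2q+q^2-\cdots&1+2q+2q^2+q^3
\end{array}
\end{equation*}
\caption{Fixed lattice points of $P_4$ and $2P_4$, and the equivariant $h^*$-series.}
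\label{tab:four}
\end{table}

The negative multiplicity can be checked from the point counts in the table alone. They give $H_2(1)=48-50+10=8$, $H_2((12))=22-18+2=6$ and $H_2((123))=9-8+1=2$, so that
\begin{equation*}
\langle H_2,\sgn\rangle=\frac{8-3\cdot6+2\cdot2}{6}=-1.
\end{equation*}

We note that $P_4$ has the integer decomposition property: each lattice point of $mP_4$ is a sum of $m$ lattice points of $P_4$. Indeed, to obtain $(j\v+\y,s)$ we use $|\y|$ points of the form $(\e_i,*)$ and $\lfloor j/2\rfloor$ points of the form $(2\v,*)$, together with $(\v,0)$ when $j$ is odd, and we pad with copies of the origin. Each entry $*$ can be chosen freely in $\{0,1\}$, which gives all of the allowed values of $s$.

\section{Edge polytopes}\label{sec:edge}

One might hope to save Conjecture \ref{conj:effective} by assuming that $P$ has a unimodular triangulation. We show that it is not even enough for all of the triangulations to be unimodular.

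The {\em edge polytope} of a bipartite graph is the convex hull of the vectors $\e_u+\e_v$, where $uv$ runs over the edges. Its lattice consists of the integer vectors in the span of these points, with height $|\x|/2$. A simplex of full dimension on the vertices of the polytope corresponds to a spanning forest, and the edges of a spanning forest are a basis of the lattice. Thus every lattice triangulation is unimodular.

\begin{theorem}\label{thm:edge}
Let $P$ be the edge polytope of the disjoint union of the complete bipartite graph $K_{3,2}$, a $4$-cycle and a $6$-cycle. Let $S_3$ permute the three vertices on one side of $K_{3,2}$. Then $P$ is an $11$-dimensional $0/1$-polytope for which $H_P$ is a polynomial and $\langle H_P,\sgn\rangle=-q^2$.
\end{theorem}

\begin{proof}
The graph has $15$ vertices and $3$ components, so its lattice has rank $12$. The polytope is the join of the edge polytopes of the components, and the edge polytope of $K_{3,2}$ is $\Prism_3$.

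Consider a cycle of length $2n$. By unimodularity, each lattice point of its cone is a non-negative integer combination of the edges. The only linear relation among the edges says that the two perfect matchings have the same sum. So each point has exactly one such expression that omits some edge of the first matching, and the enumerator is $(1-q^n)/(1-q)^{2n}$. The lattice has rank $2n-1$, so the $h^*$-polynomial is $[n]_q$.

By Lemma \ref{lem:basic} we get $H_P=[2]_q[3]_q\,H_{\Prism_3}$. This is a polynomial by \eqref{eq:values}, and its sign multiplicity is $-q^2$ by \eqref{eq:sign}.
\end{proof}

\section{Permutation characters}\label{sec:permutation}

To disprove Conjecture \ref{conj:permutation} we need an effective series. We will cover the negative term of \eqref{eq:main} by contributions from a second polytope, in such a way that these contributions disappear on one coset of the group. The second polytope is built from a dilated alcove whose dilation factor is coprime to $a$, so that the rotation acts freely on the non-zero points of the box.

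Let $T$ be the convex hull of $\e_1,\ldots,\e_5$ in the lattice $\{\x\in(\frac12\ZZ)^5:|\x|\in\ZZ\}$, with height $|\x|$. Up to scaling, this is $2\Delta$ with $a=5$. Its box consists of the vectors in $\{0,\frac12\}^5$ with an even number of non-zero coordinates. Let $C=\langle\gamma\rangle\cong\ZZ/5\ZZ$ rotate the coordinates. A vector fixed by a non-trivial rotation is constant, so the only such vector in $\Box(T)$ is $\0$.

The group $G=S_3\times C$ acts on the simplex $T*T*T$, with $S_3$ permuting the three factors and $C$ rotating all of them at once. It also acts on $P_4$, with $C$ acting trivially.

\begin{theorem}\label{thm:permutation}
Let $P$ be the $19$-dimensional $G$-polytope $P_4*(T*T*T)$. Then $H_P$ is effective, but $\sum_iH_i$ is not a permutation character. Hence Conjecture \ref{conj:permutation} is false.
\end{theorem}

\begin{proof}
We write \eqref{eq:main} as
\begin{equation*}
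\Phi=U\,\one+W\,\std-q^2\,\sgn,\qquad U=1+3q+5q^2+2q^3,\qquad W=q+2q^2+q^3.
\end{equation*}
The box of $T*T*T$ is the set $A=\Box(T)^3$. By Lemma \ref{lem:basic} we have
\begin{equation*}
H_P=\sum_O q^{\hsf(O)}\,\chi_O\,\Phi,
\end{equation*}
where $O$ runs over the $G$-orbits in $A$ and $\chi_O$ is the permutation character of $O$.

The orders of $S_3$ and $C$ are coprime. So for $\sigma\in S_3$ and $c\in C$, both $\sigma$ and $c$ are powers of $\sigma c$, and a point of any $G$-set is fixed by $\sigma c$ if and only if it is fixed by both. It follows that the stabilizer of a non-zero triple in $A$ is contained in $S_3$. There are four kinds of orbits.
\begin{enumerate}
\item The zero triple has $\chi_O\Phi=\Phi$. The only negative term is $-q^2\,\sgn$.
\item A non-zero triple with equal entries has $\chi_O\Phi=\reg_C\,\Phi$. The only negative term is $-q^2\,\sgn\,\reg_C$.
\item A triple with exactly two distinct entries has $\chi_O=(\one+\std)\,\reg_C$. From $\std^2=\one+\sgn+\std$ and $\sgn\cdot\std=\std$ we get
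\begin{equation*}
\chi_O\Phi=\Bigl((U+W)\,\one+(U+2W-q^2)\,\std+(q+q^2+q^3)\,\sgn\Bigr)\reg_C,
\end{equation*}
which is effective.
\item A triple with three distinct entries has $\chi_O=\reg_G$. Then $\chi_O\Phi=h^*_{P_4}\,\reg_G$, which is effective.
\end{enumerate}

Now we match each orbit of the first two kinds with an orbit of the third kind. We match the orbit of $(\x,\x,\x)$, for $\x\neq\0$, with the orbit of $(\x,\x,\gamma\x)$. These have the same height, so the term $q^2\,\sgn\,\reg_C$ in (3) cancels the negative term in (2). We match the zero triple with the orbit of $(\0,\0,\u)$ for one point $\u\in\Box(T)$ of height $1$. This orbit contributes $q\cdot q\,\sgn\,\reg_C$, which contains $q^2\,\sgn$ and so cancels the negative term in (1). No partner is used twice, because the partner determines the $C$-orbit of its repeated entry. Hence $H_P$ is effective.

Suppose that $\sum_iH_i$ is the character of a $G$-set $Y$. For each $\sigma\in S_3$, the only point of $A$ fixed by $\sigma\gamma$ is the zero triple. Thus $H_P(\sigma\gamma)=\Phi(\sigma)$, and the number of points of $Y$ fixed by $\sigma\gamma$ is the value of $\Phi(\sigma)$ at $q=1$. These are the points of the $S_3$-set $Y^\gamma$ that are fixed by $\sigma$. So the permutation character of $Y^\gamma$ is
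\begin{equation*}
\Phi|_{q=1}=11\cdot\one+4\,\std-\sgn,
\end{equation*}
which is impossible.
\end{proof}

The last step applies equally to $N\sum_iH_i$ for any integer $N\geq1$. So no positive multiple of this character is a permutation character.

\section{Further questions}

Three cases are not reached by our constructions.

\subsection{Dimension three}

By Proposition \ref{prop:low} and Theorem \ref{thm:four}, the only undecided dimension for Conjecture \ref{conj:effective} is $d=3$, and there the only undecided coefficient is $H_2$. When $H_P$ is a polynomial, equation \eqref{eq:reciprocity} gives
\begin{equation*}
H_2=\chi_2^\circ-\chi_\Lambda\,\chi_1^\circ.
\end{equation*}
Thus a three-dimensional counterexample must have an interior lattice point. We do not know whether one exists.

\subsection{Smooth polytopes}

Pyramids and joins of the kind used here have singular toric varieties. Does Conjecture \ref{conj:effective} hold when the toric variety of $P$ is smooth?

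\subsection{Groups of order two}

The examples in Theorems \ref{thm:four} and \ref{thm:edge} have the integer decomposition property, but they use the group $S_3$. Is there such an example for $\ZZ/2\ZZ$?

The proof of Theorem \ref{thm:criterion} works for any lattice polytope $Q$ with trivial action, with $B=h^*_Q/[a]_q$. It shows that $\Prism_2*Q$ is a counterexample exactly when $h_Q^*/(1+q)$ is a polynomial with a negative coefficient. Each coefficient of this quotient is an alternating sum of coefficients of $h^*_Q$, which can be read from either end. If $h^*_Q$ is unimodal then one of the two readings shows that the sum is non-negative. So a join with the square can only give a counterexample when $h^*_Q$ is not unimodal.

\end{document}
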